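\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\nb}{\operatorname{nb}}
\newcommand{\rot}{\operatorname{rot}}

\title[Negative bands and the slice Bennequin inequality]{Negative bands, ribbon surfaces and the defect of the slice Bennequin inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

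\begin{abstract}
Hamer, Ito and Kawamuro asked whether a link for which the slice Bennequin inequality has defect one must be almost quasipositive. We show that the answer is no. For every $k\geq1$ we construct a link of defect $k$ all of whose band presentations have at least $2k$ negative bands. We also show that every torus knot $T(p,q)$ with $p,q\geq4$ bounds infinitely many ribbon surfaces of minimal genus that are not isotopic to complex curves. Thus the theorem that Bennequin-sharp Seifert surfaces are quasipositive does not extend to ribbon surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quasipositive links attain equality in the slice Bennequin inequality. One would like a converse, and more generally one would like the failure of equality to measure how far a link is from being quasipositive.

In this paper we disprove two statements of this kind. We construct
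\begin{itemize}
\item links whose distance from quasipositivity is at least twice their defect, and
\item ribbon surfaces that attain equality but are not quasipositive.
\end{itemize}
Both constructions start from the four-component torus link $T(4,-4)$.

\subsection{Notation and conventions}
Links and surfaces are smooth and oriented. Surfaces in $B^4$ are properly embedded. They may be disconnected but have no closed components, and their isotopies may move the boundary. We write $\K$ for a topological link type and $\T$ for a transverse link in $(S^3,\xi_{std})$. The maximal self-linking number of $\K$ is $SL(\K)$, and the maximal Euler characteristic of a surface in $B^4$ bounded by $\K$ is $\chi_4(\K)$.

A \emph{positive} (resp.\ \emph{negative}) \emph{band} is a conjugate of $\sigma_1$ (resp.\ $\sigma_1^{-1}$) in a braid group. A product $K$ of bands determines a ribbon surface $F_K\subset B^4$, called a \emph{braided surface}, with one disk for each strand and one band for each factor \cite{R1}. Its boundary is the closed braid, regarded as a transverse link, and Bennequin's formula \cite{Be} gives
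\begin{equation}\label{eq:count}
-\chi(F_K)-sl(K)=2\cdot(\mbox{the number of negative bands in }K).
\end{equation}
A union of components of a braided surface is again a braided surface.

\begin{definition}[Negative band number]
A braided surface is \emph{quasipositive} if it has no negative bands. Let $\nb_4(\K)$ be the least number of negative bands in a braided surface, on any number of strands, whose boundary has type $\K$. The link $\K$ is \emph{quasipositive} if $\nb_4(\K)=0$, and \emph{almost quasipositive} if $\nb_4(\K)\leq1$.
\end{definition}

By Rudolph \cite{R2} and Boileau and Orevkov \cite{BO}, three classes of surfaces in $B^4$ agree up to isotopy: quasipositive surfaces, smooth complex curves transverse to $S^3$, and symplectic surfaces with positively transverse boundary.

\subsection{The defect $\delta_4$}
The slice Bennequin inequality \cite{R3} says that the \emph{defect}
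\[ \delta_4(\K)=\tfrac12\bigl(-\chi_4(\K)-SL(\K)\bigr) \]
is nonnegative. By \eqref{eq:count} we have $\delta_4(\K)\leq\nb_4(\K)$. Ito and Kawamuro \cite{IK} proposed that the analogous defect for Seifert surfaces counts negative bands. Hamer, Ito and Kawamuro introduced $\delta_4$ and raised the first two cases of the corresponding equality $\delta_4=\nb_4$.

\begin{question}[{\cite[Question 1.12]{HIK}, \cite[Question 7.3]{EV}, \cite[Problem 1.70]{K3}}]\label{q:0}
Is every link with $\delta_4=0$ quasipositive?
\end{question}

\begin{question}[{\cite[Question 1.13]{HIK}}]\label{q:1}
Is every link with $\delta_4=1$ almost quasipositive?
\end{question}

The known results are affirmative. Question \ref{q:0} is checked in \cite{HIK} for all but two knots with at most 12 crossings. Iida and Suzuki \cite{IS} settled its three-dimensional version by proving a statement about surfaces: every Seifert surface $F$ with transverse boundary and $sl(\partial F)=-\chi(F)$ is isotopic to a quasipositive Seifert surface. Breen and Zupan \cite{BZ} developed convex surface theory for ribbon disks and answered Question \ref{q:0} for knots that bound star-shaped ribbon disks.

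\subsection{Summary of results}
Our first theorem, with $k=1$, answers Question \ref{q:1} in the negative. It also shows that $\nb_4-\delta_4$ is unbounded.

\begin{theorem}\label{thm:main}
For every $k\geq1$ there is a link $\K_k$ with
\[ \delta_4(\K_k)=k \quad\mbox{and}\quad \nb_4(\K_k)\geq 2k. \]
All components of $\K_k$ are unknots, and $\chi_4(\K_k)$ is realized by a ribbon surface.
\end{theorem}

By the last assertion, the gap is not caused by a difference between slice and ribbon surfaces. Our second theorem concerns defect zero. It shows that the theorem of Iida and Suzuki is false for ribbon surfaces, even when the boundary is an algebraic knot.

\begin{theorem}\label{thm:torus}
Let $p,q\geq4$ be coprime. The torus knot $T(p,q)$ bounds infinitely many pairwise non-isotopic ribbon surfaces $F$ with $-\chi(F)=SL(T(p,q))$, none of which is isotopic to a quasipositive surface.
\end{theorem}

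We do not settle Question \ref{q:0}. Theorem \ref{thm:torus} shows that it cannot be answered affirmatively by isotoping a given ribbon surface. Also, the links $\K_k$ have many components, and we leave Question \ref{q:1} open for knots.

Several ideas are borrowed. Proposition \ref{prop:sl} is a transverse version of the twisting number bounds of Kanda \cite{Ka1} and Giroux \cite{Gi}. The covering argument in Proposition \ref{prop:module} follows the example of the 3-torus, where Eliashberg \cite{El} showed that fillability can be lost in a finite cover. The surfaces in Theorem \ref{thm:torus} are detected in the way Finashin \cite{Fi} detects knotted surfaces in $\CP$, through a torus surgery in the double branched cover; see also \cite{ADK}. Infinite families of genus-minimizing surfaces in $B^4$ were obtained by rim surgery in \cite{JMZ}. The new point in Theorem \ref{thm:torus} is that the surfaces are ribbon.

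Sections \ref{sec:fibers} and \ref{sec:cover} study $T(4,-4)$. Theorems \ref{thm:main} and \ref{thm:torus} are proved in Sections \ref{sec:links} and \ref{sec:torus}.

\section{Transverse $(4,-4)$-torus links}\label{sec:fibers}

Let $V$ generate the circle action $(z,w)\mapsto(e^{it}z,e^{-it}w)$ on $\C^2$, and let $\pi:S^3\to S^2$ be the quotient map. The standard contact form $\alpha$ is invariant, and
\[ h:=\alpha(V)=|z|^2-|w|^2 \]
vanishes over the equator $\Gamma\subset S^2$. For $a\notin\Gamma$ let $\varepsilon(a)$ be the sign of $h(a)$, and let $K_a$ be the fiber $\pi^{-1}(a)$ oriented by $\varepsilon(a)V$. It is a transverse unknot with $sl=-1$, and
\begin{equation}\label{eq:lk}
\lk(K_a,K_{a'})=-\varepsilon(a)\varepsilon(a').
\end{equation}
Fix a set $P=\{a_1,a_2,b_1,b_2\}$ with $h(a_i)>0>h(b_i)$. Let $\T_P$ be the union of the four corresponding fibers. This is $T(4,-4)$ with two components reversed, and $sl(\T_P)=0$.

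We call a disk $D\subset S^2$ \emph{essential} if $\partial D$ misses $P$ and $D$ contains exactly two points of $P$. Let $T^2\to S^2$ be the double cover branched at $P$. A lift of $\partial D$ represents a primitive class in $H_1(T^2)$, and this gives a bijection between isotopy classes of such curves in $S^2\setminus P$ and primitive classes up to sign.

\begin{definition}
Let $D$ be an essential disk. Let $n(D)\geq0$ be the absolute value of the intersection number of a lift of $\partial D$ with a lift of $\Gamma$. Let $\lambda(D)\subset S^3\setminus\T_P$ be a meridian of the solid torus $\pi^{-1}(D)$.
\end{definition}

The minimal number of intersection points of $\partial D$ with $\Gamma$ is $2n(D)$. The number $n(D)$ is even if and only if $\partial D$ separates $\{a_1,a_2\}$ from $\{b_1,b_2\}$, and it is zero if and only if $\partial D$ is isotopic to $\Gamma$. The knot $\lambda(D)$ is an unknot. For a suitable orientation, $\lk(\lambda(D),K_a)$ equals $\varepsilon(a)$ if $a\in D$ and $0$ otherwise.

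We use Kanda's formulas \cite{Ka2}. Suppose that a Legendrian knot $\Lambda$ lies on a surface transverse to a contact vector field $V$, and crosses the set $\{\alpha(V)=0\}$ transversely $2m$ times. Then the contact framing of $\Lambda$ is $-m$ relative to the framing given by $V$. If $\Lambda$ bounds this surface, then $\rot(\Lambda)$ is, up to sign, the difference of the Euler characteristics of the regions $\{\pm\alpha(V)\geq 0\}$.

\begin{lemma}\label{lem:leg}
Let $D$ be an essential disk whose boundary meets $\Gamma$ transversely in $2m>0$ points. After a $C^0$-small isotopy of $D$ through such disks, $\lambda(D)$ is realized by a Legendrian section $\Lambda$ of $\pi$ over $\partial D$, with $tb(\Lambda)=-m$. If $m=n(D)$ is odd, then $\rot(\Lambda)=0$.
\end{lemma}

\begin{proof}
Trivialize $\pi$ near $D$ and write $\alpha=h\,d\theta+\beta$, where $\beta$ is a 1-form on the base. The contact condition says that $h\,d\beta+\beta\wedge dh$ is an area form. In particular $\ker\beta$ is transverse to $\Gamma$, so we may make $\partial D$ tangent to $\ker\beta$ near $\Gamma$. Then $\theta=-\int\beta/h$ defines a Legendrian lift of $\partial D$. This lift closes up to a meridian if $\oint_{\partial D}\beta/h=0$.

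Off $\Gamma$, the form $d(\beta/h)=h^{-2}(h\,d\beta+\beta\wedge dh)$ is an area form, and it has infinite area near each point of $\Gamma$. Hence we can change the integral by any prescribed amount by pushing a short arc of $\partial D$, close to $\Gamma$, slightly to the left or to the right. This produces $\Lambda$. It bounds a section over $D$, so $tb(\Lambda)=-m$.

If $m=n(D)$, every outermost region of $D\setminus\Gamma$ contains a point of $P$. Thus there are only two outermost regions, and the $m$ arcs of $D\cap\Gamma$ are parallel. The $m+1$ regions have alternating signs, so $\rot(\Lambda)=0$ when $m$ is odd.
\end{proof}

\begin{lemma}\label{lem:standard}
Let $\T$ be a transverse link with $sl(\T)=0$, and let $f$ be an orientation-preserving diffeomorphism of $S^3$ that takes $\T_P$ to $\T$ as an oriented link. Then there is a contact isotopy whose final map $\phi$ takes $\T$ to $\T_P$. Moreover, there is a homeomorphism $\psi$ of $(S^2,P)$ with the following properties.
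\begin{enumerate}
\item[(i)] It preserves the partition $\{\{a_1,a_2\},\{b_1,b_2\}\}$.
\item[(ii)] For every essential disk $D$, the unoriented knots $\phi f(\lambda(D))$ and $\lambda(\psi(D))$ are isotopic in $S^3\setminus\T_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:lk} and the Bennequin inequality, all four components of $\T$ have $sl=-1$. Take a Legendrian approximation of $\T$. Dalton, Etnyre and Traynor \cite[Theorem 1.1(3)]{DET} prove that every Legendrian $(4,-4)$-torus link is obtained by stabilizing the 4-copy of the unknot with $tb=-1$. Each component has $tb-\rot=-1$, so all these stabilizations are negative with respect to the orientation of $\T$. Hence $\T$ is transversely isotopic to the push-off of the 4-copy, suitably oriented.

The 4-copy consists of the fibers over four points of $\Gamma$, and its push-off consists of four nearby fibers $K_a$. By \eqref{eq:lk}, two of them lie over each hemisphere. Moving the base points within the open hemispheres takes this link to $\T_P$ by a transverse isotopy. This gives $\phi$.

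The exterior of $\T_P$ is the product of a four-holed sphere and a circle. Every self-homeomorphism of it is isotopic to one that preserves the fibers \cite{Wa}. Let $\psi$ be the map of the base induced in this way by $\phi f$. Property (i) follows from \eqref{eq:lk}. Property (ii) holds because, up to isotopy in $S^3\setminus\T_P$, the map $\phi f$ takes the solid torus $\pi^{-1}(D)$ to $\pi^{-1}(\psi(D))$.
\end{proof}

\section{Transverse knots and quasipositive surfaces for $\T_P$}\label{sec:cover}

In this section we prove two propositions. The first says that $\lambda(D)$ has small self-linking number in the complement of $\T_P$ when $n(D)$ is large.

\begin{proposition}\label{prop:sl}
Let $D$ be an essential disk. Consider transverse knots in $S^3\setminus\T_P$ that are smoothly isotopic to $\lambda(D)$ in $S^3\setminus\T_P$.
\begin{enumerate}
\item[(i)] If $n(D)$ is odd, every such knot, with either orientation, has $sl\leq-n(D)$.
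\item[(ii)] If both orientations of $\lambda(D)$ are represented by such knots with $sl=-1$, then $n(D)\leq1$.
\end{enumerate}
\end{proposition}

For a surface $F\subset B^4$, let $M(F)$ be the first rational homology of the infinite cyclic cover of its exterior defined by the total linking number with $F$. It is a finitely generated module over $\Q[t^{\pm1}]$. A loop with total linking number zero defines a class in $M(F)$, up to a power of $t$.

\begin{proposition}\label{prop:module}
Let $F$ be a quasipositive surface whose boundary is identified with $\T_P$ by a contactomorphism of $S^3$. If $n(D)$ is odd and at least $3$, then the class of $\lambda(D)$ in $M(F)$ is not torsion.
\end{proposition}

Quasipositivity is needed here. Indeed, $\T_P$ bounds two annuli, lying over an arc in $D$ and an arc outside $D$. After they are pushed into $B^4$, the knot $\lambda(D)$ bounds a disk in their complement.

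Both proofs take place in the double cover $Y$ of $S^3$ branched along $\T_P$. It is the pullback of the circle bundle $\pi$ by $T^2\to S^2$, so its Euler number is $\pm2$. Its contact structure $\xi_Y$ is obtained by pulling back $\alpha$ and perturbing it in an arbitrarily small neighborhood of the branch locus \cite{Pl}. The perturbation can be taken to be a 1-form pulled back from $T^2$. Thus $\xi_Y$ is invariant under the circle action, and the fibers tangent to it are those over the two lifts of $\Gamma$.

\begin{lemma}\label{lem:model}
For some $e=\pm2$ and $R=\pm1$, the manifold $(Y,\xi_Y)$ is equivariantly contactomorphic to the quotient of $\R^3$ by the maps
\[ (x,y,\theta)\mapsto(x+1,y,\theta),\quad (x,y,\theta+1),\quad (x,y+1,\theta+ex), \]
with the contact form
\[ \alpha_0=\cos(2\pi y)(d\theta-ey\,dx)+R\sin(2\pi y)\,dx. \]
The circle acts by translating $\theta$, and the lifts of $\Gamma$ are parallel to the $x$-axis.
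\end{lemma}

\begin{proof}
This is a case of Lutz's theorem \cite{Lu}, and we recall the argument. Write $\alpha_0=f(y)\,d\theta+g(y)\,dx$. Then
\begin{equation}\label{eq:turn}
fg'-gf'=2\pi R-e\cos^2(2\pi y)\neq0,
\end{equation}
so $\alpha_0$ is a contact form. Choose $e$ and identify the two circle bundles so that $\alpha_0$ and the contact form of $Y$ have the same sign on $\partial_\theta$ everywhere. Choose $R$ so that the two forms define the same orientation. After rescaling, they have the same value on $\partial_\theta$, so their difference $\beta$ is pulled back from $T^2$. Since $\beta\wedge d\beta=0$, the segment between them consists of invariant contact forms. Gray's theorem finishes the proof.
\end{proof}

In these coordinates a lift of $\lambda(D)$ projects to a class $(*,\pm n(D))\in H_1(T^2)=\Z^2$.

\begin{proof}[Proof of Proposition \ref{prop:sl}]
We may assume that $n=n(D)\geq1$ and that $\partial D$ meets $\Gamma$ in $2n$ points. Let $\Lambda$ be the Legendrian knot of Lemma \ref{lem:leg}, with either orientation, and let $\Lambda_+$ be its positive transverse push-off. We will show that
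\begin{equation}\label{eq:sl}
sl(K)\leq sl(\Lambda_+)=-n-\rot(\Lambda)
\end{equation}
for every transverse knot $K$ that is smoothly isotopic to $\Lambda$ in $S^3\setminus\T_P$. Then (i) follows from Lemma \ref{lem:leg}, and (ii) follows by adding the inequalities for the two orientations.

Let $\gamma$ be a deck transformation of $\R^3\to Y$ that corresponds to a lift of $\Lambda$. After replacing $\gamma$ by its inverse if necessary, it takes $y$ to $y+n$. We first identify $\widehat Y=\R^3/\langle\gamma\rangle$. Put
\[ \tau=f(y)\theta+g(y)x,\qquad \rho=f'(y)\theta+g'(y)x. \]
By \eqref{eq:turn}, $(y,\rho,\tau)$ are global coordinates on $\R^3$, and $\alpha_0=d\tau-\rho\,dy$. Since $\gamma$ preserves $\alpha_0$ and $dy$, there is a function $u$ with $\gamma^*\tau=\tau+u(y)$ and $\gamma^*\rho=\rho+u'(y)$. Choose a smooth function $U$ with $U(y+n)=U(y)+u(y)$. The coordinates $(y,\rho-U',\tau-U)$ identify $\widehat Y$ with the 1-jet space $J^1(\R/n\Z)$.

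Let $\Lambda_0\subset\widehat Y$ be the zero section, and let $\widehat\Lambda\subset \widehat Y$ be the closed lift of $\Lambda$ that corresponds to $\gamma$. The projection along $\theta$ makes $\widehat Y$ an $\R$-bundle over a cylinder. Both $\Lambda_0$ and $\widehat\Lambda$ are sections over embedded essential circles in this cylinder. Hence they are isotopic through knots that are nowhere tangent to $\partial_\theta$. Each crosses the set $\{\alpha_0(\partial_\theta)=0\}$ exactly $2n$ times, so by Kanda's formula this isotopy matches their contact framings.

Choose a smooth isotopy from $\Lambda_+$ to $K$ in $S^3\setminus\T_P$. We may assume that it avoids the neighborhood in which the contact form was perturbed. It then lifts to an isotopy in $\widehat Y$ from the push-off $\widehat\Lambda_+$ to a transverse knot $\widehat K$. Every compact subset of $J^1(\R/n\Z)$ has a contact embedding into $S^3$ as part of a standard neighborhood of the unknot with $tb=-1$, with $\Lambda_0$ as the core. Embed a subset that contains both isotopies. Then $\widehat\Lambda$ becomes an unknot with $tb=-1$ and $\widehat K$ becomes an unknot. The Bennequin inequality gives
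\[ sl(\widehat K)\leq-1=sl(\widehat\Lambda_+). \]

The change of $sl$ between the two ends of a smooth isotopy can be computed from any continuous family of normal framings and any continuous family of nowhere-zero sections of the contact planes along the knots: it is the change in the twisting of the section relative to the framing. These data lift under contact coverings. Therefore $sl(K)-sl(\Lambda_+)=sl(\widehat K)-sl(\widehat\Lambda_+)\leq0$, which is \eqref{eq:sl}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:module}]
Write $M=M(F)$, and let $E$ be the exterior of $F$. By \eqref{eq:count}, $\chi(F)=0$.

We first show that $M$ has positive rank. Let $\beta_i=\dim H_i(E;\Q(t))$, so that $\beta_1$ is the rank of $M$. Since $F$ is ribbon, $E$ has the homotopy type of a 2-complex. As $\beta_0=0$ and $\chi(E)=1$, we get $\beta_2=1+\beta_1$.

The boundary $\partial E$ is the union of $F\times S^1$ and the exterior of $\T_P$. The first piece and the tori between the pieces are acyclic over $\Q(t)$. The second piece is the product of a four-holed sphere with a fiber, and by \eqref{eq:lk} the fiber has total linking number zero with $\T_P$. Thus $H_1(\partial E;\Q(t))$ has dimension $2$. Poincar\'e duality and the exact sequence
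\[ H_2(E,\partial E;\Q(t))\to H_1(\partial E;\Q(t))\to H_1(E;\Q(t)) \]
give $2\leq \beta_2+\beta_1=1+2\beta_1$. Hence $\beta_1\geq1$.

Next let $W$ be the double cover of $B^4$ branched along $F$. We have
\[ H_1(W;\Q)\cong M/(t+1)M, \]
and this is nonzero. Since $F$ is quasipositive, $W$ is a Stein filling of $(Y,\xi_Y)$ \cite{LP,Pl}. In particular $H_1(Y)\to H_1(W)$ is onto. The fiber class of $Y$ is torsion, so
\[ H_1(W;\Z)/\mathrm{torsion}=\Z^2/J, \]
where $J$ is a direct summand of $H_1(T^2)=\Z^2$ of rank at most one.

Suppose that $J$ is not generated by a vector of the form $(*,1)$. Then some integer $d\geq2$ divides the second coordinate of every element of $J$. The $d$-fold cyclic cover of $Y$ that unwraps the $y$-direction therefore extends over $W$. A finite cover of a Stein domain is Stein, so this cover of $Y$ is Stein fillable.

On the other hand, the region $\{1/4\leq y\leq5/4\}$ is an embedded $T^2\times[0,1]$ in this cover. Along it the covector $f\,d\theta+g\,dx$ makes one full turn, monotonically by \eqref{eq:turn}. So the cover has positive Giroux torsion. Gay \cite{Ga} proved that such a contact manifold is not strongly fillable, which is a contradiction.

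Thus $J$ is generated by a vector $(*,1)$. It follows that $M/(t+1)M$ is one-dimensional, and that $\lambda(D)$ is nonzero in it because $(*,\pm n(D))$ is primitive and $n(D)\neq1$. The ring $\Q[t^{\pm1}]$ is a principal ideal domain and $M$ has a nonzero free summand, so the torsion submodule of $M$ maps to zero in the one-dimensional space $M/(t+1)M$. Hence $\lambda(D)$ is not torsion.
\end{proof}

\section{Links with $\delta_4=k$}\label{sec:links}

\subsection{The construction}
Fix $k\geq1$. Choose two essential disks as follows.
\begin{itemize}
\item $D$ contains $a_1$ and $b_1$, has $n(D)=3$, and $\partial D$ meets $\Gamma$ in six points.
\item $D_0$ contains $a_1$ and $a_2$, has $n(D_0)=0$, and $\partial D_0$ meets $\Gamma$ in two points.
\end{itemize}
Lemma \ref{lem:leg} gives Legendrian meridians $\Lambda$ and $\Lambda'$ over $\partial D$ and $\partial D_0$, with
\[ tb(\Lambda)=-3,\qquad \rot(\Lambda)=0,\qquad tb(\Lambda')=-1. \]
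Orient both so that they link $K_{a_1}$ positively. Take $k$ generic translates $\Lambda_1,\dots,\Lambda_k$ of $\Lambda$ under the circle action. They bound disjoint meridian disks of $\pi^{-1}(D)$, and they are disjoint from $\Lambda'$. Put $\kappa=\sum_i\lk(\Lambda',\Lambda_i)$, and fix an integer $N>13k+|\kappa|$.

\begin{definition}
Let $\K_k$ be the type of the transverse link with the following $6N+k$ components.
\begin{itemize}
\item For each $a\in P$, the fibers over $N$ points very close to $a$. We call them the \emph{fibers of type $a$}.
\item The boundaries $\zeta_j^+\cup\zeta_j^-$ of thin Legendrian ribbons of $N$ nearby Reeb push-offs of $\Lambda'$, where $j=1,\dots,N$. Here $\zeta_j^+$ is parallel to $\Lambda'$ and $\zeta_j^-$ is antiparallel to it.
\item The positive transverse push-offs $\eta_1,\dots,\eta_k$ of $\Lambda_1,\dots,\Lambda_k$.
\end{itemize}
\end{definition}

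The knots $\zeta_j^\pm$ will record the position of $\Gamma$, and the knots $\eta_i$ will carry the defect. We take $N$ copies so that a bounded number of negative bands cannot affect them all.

Each Legendrian ribbon is an annulus disjoint from the other components, and $\lk(\zeta_j^+,\zeta_j^-)=1$. For a component $u$, let $r(u)$ be its linking number with the rest of the link. Using \eqref{eq:lk} we obtain the following values.
\begin{equation}\label{eq:table}
\begin{array}{|c||c|c|c|c|c|}
\hline
u & \mbox{type }a_1 & \mbox{type }b_1 & \mbox{type }a_2\mbox{ or }b_2 & \zeta_j^\pm & \eta_i\\ \hline
r(u) & 1+k & 1-k & 1 & 1\pm(2N+\kappa) & 0\\ \hline
\end{array}
\end{equation}
Their sum over all components is $6N$.

Given any transverse representative $\T$ of $\K_k$, we fix a smooth isotopy to the link above and use it to name the components of $\T$. They are unknots, so $sl(u)=-1-2d(u)$ for integers $d(u)\geq0$. Therefore
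\begin{equation}\label{eq:total}
sl(\T)=\sum_u\bigl(sl(u)+r(u)\bigr)=-k-2\sum_u d(u).
\end{equation}

\subsection{The defect}

\begin{claim}\label{claim:chi}
A surface in $B^4$ bounded by $\K_k$ has at most $k$ disk components, and at most one disk component is bounded by a knot other than an $\eta_i$. Moreover $\chi_4(\K_k)=k$, and this value is realized by a ribbon surface.
\end{claim}

\begin{proof}
If $u$ bounds a disk component, then $r(u)=0$. By \eqref{eq:table}, either $u$ is some $\eta_i$, or $k=1$ and $u$ has type $b_1$. When $k=1$, any two of these candidates have linking number $-1$, so at most one of them bounds a disk component. This proves the first assertion and shows that $\chi_4\leq k$.

Join the base points of type $a_1$ to those of type $b_1$ by $N$ disjoint arcs inside $D$. Join those of type $a_2$ to those of type $b_2$ by $N$ disjoint arcs outside $D$. Over these arcs lie $2N$ annuli, which miss the $\eta_i$. Push the $N$ Legendrian ribbons into $B^4$ to depth $\epsilon$, these $2N$ annuli to depth $2\epsilon$, and the meridian disks bounded by the $\eta_i$ to depth $3\epsilon$. The result is an embedded surface made of $3N$ annuli and $k$ disks. Each piece is a pushed-in Seifert surface, so a small perturbation has no local maxima.
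\end{proof}

\begin{claim}\label{claim:rigid}
Let $\T$ be a transverse representative of $\K_k$, and let $\T_0\subset\T$ consist of one fiber of each type. Suppose that $sl(\T_0)=0$ and that $sl(\zeta_j^+)=sl(\zeta_j^-)=-1$ for some $j$. Then some contactomorphism takes $\T_0$ to $\T_P$ and takes each $\eta_i$ to a knot isotopic in $S^3\setminus\T_P$ to $\lambda(D')$, where $n(D')=3$.
\end{claim}

\begin{proof}
Apply Lemma \ref{lem:standard} to $\T_0$. The knots $\phi(\zeta_j^\pm)$ represent the two orientations of $\lambda(\psi(D_0))$. Proposition \ref{prop:sl}(ii) gives $n(\psi(D_0))\leq1$. This number is even by Lemma \ref{lem:standard}(i), so it is zero. Thus $\psi$ preserves the isotopy class of $\Gamma$, and $D'=\psi(D)$ has $n(D')=n(D)=3$.
\end{proof}

\begin{claim}\label{claim:SL}
We have $SL(\K_k)=-3k$, and hence $\delta_4(\K_k)=k$.
\end{claim}

\begin{proof}
The representative in the definition has $d(\eta_i)=1$ for all $i$ and $d(u)=0$ for the other components. By \eqref{eq:total} its self-linking number is $-3k$.

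Suppose that some representative has $sl>-3k$. Then $\sum d(u)<k<N$. So there are a fiber of each type and a pair $\zeta_j^\pm$ on which $d$ vanishes. Claim \ref{claim:rigid} and Proposition \ref{prop:sl}(i) give $d(\eta_i)\geq1$ for all $i$. This contradicts $\sum d(u)<k$.
\end{proof}

\subsection{Negative bands}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove that $\nb_4(\K_k)\geq2k$. Suppose that $F$ is a braided surface with $\nu\leq2k-1$ negative bands whose boundary $\T$ has type $\K_k$. By \eqref{eq:count} and Claim \ref{claim:SL},
\begin{equation}\label{eq:upper}
-\chi(F)=2\nu+sl(\T)\leq k-2.
\end{equation}
Also $sl(\T)=-\chi(F)-2\nu>-5k$ by Claim \ref{claim:chi}. Hence $\sum d(u)<2k<N$ by \eqref{eq:total}, and there is a $j$ with $sl(\zeta_j^+)=sl(\zeta_j^-)=-1$.

We first find a quasipositive surface $F_0\subset F$ to which Proposition \ref{prop:module} applies. There are at most $k$ disks in $F$, so by \eqref{eq:upper} the components of negative Euler characteristic have total Euler characteristic at least $-2k$. Such a component $G$ has at most $-3\chi(G)$ boundary circles. Thus at most $7k$ components of $\T$ lie on components of $F$ that are not annuli. At most $4k$ lie on annuli that contain a negative band, and at most $2k$ lie on annuli that contain some $\eta_i$.

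Since $N>13k$, for $i=1,2$ there is a fiber $u_i$ of type $a_i$ lying on an annulus component $A_i$ that contains no negative band and none of $\eta_1,\dots,\eta_k$. Let $v_i$ be the other boundary circle of $A_i$. The link $\partial A_i$ has linking number zero with the rest of $\T$, so
\[ r(u_i)+r(v_i)=2\lk(u_i,v_i). \]
If $v_i$ were one of the knots $\zeta^\pm$, the left side would have absolute value greater than $2$ by \eqref{eq:table}, while the right side would be $\pm2$. So $v_i$ is a fiber, and \eqref{eq:lk} and \eqref{eq:table} force it to have type $b_i$.

Thus $F_0=A_1\cup A_2$ is a quasipositive surface bounded by one fiber of each type, and $sl(\partial F_0)=0$. The $\eta_i$ are freely homotopic to one another in $S^3\setminus\partial F_0$, so up to powers of $t$ they define a single class $[\eta]\in M(F_0)$. By Claim \ref{claim:rigid} and Proposition \ref{prop:module}, this class is not torsion.

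Now let $G$ be a component of $F$ whose boundary contains $s\geq1$ of the knots $\eta_i$. We claim that
\begin{equation}\label{eq:G}
-\chi(G)\geq s.
\end{equation}
This is clear if $G$ has positive genus or at least two further boundary circles. Suppose then that $G$ is planar and has at most one further boundary circle $u$. If $u$ were one of the knots $\zeta^\pm$, we would have $\lk(\partial G,\partial A_2)=\pm1$, which is impossible because $G$ and $A_2$ are disjoint. So $u$, if present, is a fiber. A fiber is central in $\pi_1(S^3\setminus\partial F_0)$, so $(t-1)[u]=0$ in $M(F_0)$.

Every boundary circle of $G$ now has total linking number zero with $F_0$. Since $G$ is planar, it lifts to the infinite cyclic cover of the exterior of $F_0$. The lift gives a relation
\[ (t^{m_1}+\dots+t^{m_s})[\eta]+t^m[u]=0, \]
where the last term is omitted if there is no $u$. Hence $[\eta]$ is torsion. This contradiction proves \eqref{eq:G}.

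By Claim \ref{claim:chi}, the components of $F$ that contain no $\eta_i$ have total Euler characteristic at most $1$. Summing \eqref{eq:G} over the other components gives $-\chi(F)\geq k-1$, which contradicts \eqref{eq:upper}.
\end{proof}

\section{Ribbon surfaces of torus knots}\label{sec:torus}

In this section we prove Theorem \ref{thm:torus}. We use two results on the Seiberg--Witten invariants $SW$ of closed 4-manifolds with $b^+>1$. All sums below are over $\mathrm{Spin}^c$ structures whose moduli space has expected dimension zero.

\begin{theorem}[Taubes \cite{Ta1,Ta2}]\label{thm:taubes}
Let $(X,\omega)$ be a closed symplectic 4-manifold with $b^+>1$ and canonical class $K_X$. There is exactly one $\mathrm{Spin}^c$ structure $\mathfrak s$ with $SW(X,\mathfrak s)\neq0$ and $c_1(\mathfrak s)\cdot[\omega]=K_X\cdot[\omega]$. It has expected dimension zero and $SW(X,\mathfrak s)=\pm1$.
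\end{theorem}

\begin{theorem}[Morgan, Mrowka and Szab\'o \cite{MMS}]\label{thm:mms}
Let $Z$ be a compact oriented 4-manifold with $\partial Z=T^3$ and $b^+(Z)>1$. Let $\mathfrak t$ be a $\mathrm{Spin}^c$ structure on $Z$ with $c_1(\mathfrak t)|_{\partial Z}=0$. For a primitive class $c\in H_1(T^3)$, let $Z_c$ be obtained by gluing in $T^2\times D^2$ so that $\partial D^2$ represents $c$. With suitable homology orientations,
\[ c\longmapsto\sum_{\mathfrak s|_Z=\mathfrak t}SW(Z_c,\mathfrak s) \]
is the restriction of a linear function on $H_1(T^3)$.
\end{theorem}

\subsection{The surfaces}
The map $(z,w)\mapsto(2zw,\,|z|^2-|w|^2)$ extends $\pi$ to a quotient map $\pi:B^4\to B^3$, and we still write $h$ for its last coordinate. Let $\Omega\subset B^3$ be a small cap around a point of $\Gamma$, cut off by a vertical plane. Then $\pi^{-1}(\Omega)\cong\Omega\times S^1$. We take $P$ in the interior of the disk $\Omega\cap S^2$, with $h(a_1)=h(a_2)$ and $h(b_1)=h(b_2)$.

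Every primitive class $c=(m,n)\in H_1(T^2)$ is represented by a curve in $\Omega\cap S^2$. Here, as before, $\Gamma$ corresponds to $(1,0)$. For odd $n>0$, let $t_c\subset\Omega$ be the rational tangle with endpoints $P$ in whose complement this curve bounds a disk. Then
\[ A_c=\pi^{-1}(t_c) \]
is a pair of annuli bounded by $\T_P$. It is isotopic to a pushed-in Seifert surface, so it is ribbon. When $n=1$ we may take $t_c$ to be a 2-braid on whose strands $h$ is strictly monotone. Since $h$ is a constant multiple of the moment map of the circle action, $A_c$ is then symplectic.

Let $4\leq p<q$ be coprime, and let $\T_{p,q}$ be the transverse closure of $(\sigma_1\cdots\sigma_{p-1})^q$. The closure of
\[ (\sigma_1\sigma_2\sigma_3)^4\sigma_1^{-4}\sigma_3^{-4} \]
is the positive Hopf link with each component doubled along the framing $-1$. So it has the link type of $\T_P$. Its self-linking number is zero, so it is transversely isotopic to $\T_P$ by Lemma \ref{lem:standard}. From this braid we reach $\T_{p,q}$ by positive stabilizations and insertions of positive crossings.

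Transverse isotopies and insertions of positive crossings are realized by symplectic cobordisms, and these can be stacked \cite[Section 2]{EG}. Let $C$ be the resulting cobordism from $\T_P$ to $\T_{p,q}$. As a smooth cobordism it has only saddles. Thus
\[ F_c=A_c\cup C \]
is a ribbon surface bounded by $T(p,q)$, and
\[ -\chi(F_c)=sl(\T_{p,q})-sl(\T_P)=pq-p-q=SL(T(p,q)). \]

\subsection{An invariant}
Fix an even integer $d\geq\max(q,8)$. The same moves give a symplectic cobordism from $\T_{p,q}$ to the link of $d$ complex lines through the origin. Continue it by these lines. We obtain a fixed symplectic surface $H$ in the complement of a ball in $\CP$, bounded by $\T_{p,q}$.

Let $F\subset B^4$ be any surface with boundary $\T_{p,q}$ and $-\chi(F)=pq-p-q$. Then $F\cup H$ is a connected surface of degree $d$ and genus $(d-1)(d-2)/2$. Let $X(F)$ be the double cover of $\CP$ branched along it. The formulas for the Euler characteristic and the signature of a branched cover give
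\[ b^+(X(F))=d^2/4-3d/2+3\geq7. \]
Let $\ell\subset X(F)$ be the preimage of the line at infinity, so that $\ell\cdot\ell=2$. Define
\[ \mu(F)=\Bigl|\sum_{c_1(\mathfrak s)\cdot\ell=d-6}SW(X(F),\mathfrak s)\Bigr|. \]

\begin{lemma}\label{lem:mu}
The number $\mu(F)$ depends only on the isotopy class of $F$. If $F$ is isotopic to a quasipositive surface, then $\mu(F)=1$.
\end{lemma}

\begin{proof}
An isotopy from $F$ to $F'$, where both are bounded by $\T_{p,q}$, gives a diffeomorphism $(B^4,F)\to(B^4,F')$. On the boundary it preserves the orientations of $S^3$ and of the knot. The symmetry group of a nontrivial torus knot has order two and is generated by an inversion; see \cite[Chapter 10]{Kw}. Hence the boundary map is isotopic to the identity as a map of pairs. After a change in a collar, the diffeomorphism extends by the identity to $\CP$. It then lifts to a diffeomorphism $X(F)\to X(F')$ that preserves $\ell$. This proves the first assertion.

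A quasipositive surface is isotopic to a symplectic surface whose boundary is transverse and has maximal self-linking number. By Etnyre \cite{Et}, such a representative of $T(p,q)$ is transversely isotopic to $\T_{p,q}$. So for the second assertion we may assume that $F\cup H$ is symplectic. Then $X(F)$ carries a symplectic form whose class is a positive multiple of the Poincar\'e dual of $\ell$, and its canonical class is dual to $(d/2-3)\ell$; see \cite{Au}. Thus $K_{X(F)}\cdot\ell=d-6$, and Theorem \ref{thm:taubes} gives $\mu(F)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
The surfaces $F_c\cup H$ agree outside $\Omega\times S^1$, and inside it they are homologous relative to the boundary. Hence the part $Z$ of $X(F_c)$ that lies over the complement of $\Omega\times S^1$ is independent of $c$. It contains $\ell$.

The double branched cover of the rational tangle $(\Omega,t_c)$ is a solid torus with meridian $c$. The $S^1$ factor lifts to the cover, because a fiber has total linking number zero with $\T_P$. Therefore $\partial Z=T^2\times S^1$, and $X(F_c)=Z_c$ in the notation of Theorem \ref{thm:mms}, where $c\in H_1(T^2)\subset H_1(\partial Z)$. Removing a neighborhood of a torus lowers $b^+$ by at most one, so $b^+(Z)>1$.

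By the adjunction inequality for the core torus, a $\mathrm{Spin}^c$ structure $\mathfrak s$ on $Z_c$ with $SW\neq0$ has $c_1(\mathfrak s)|_{\partial Z}=0$. The condition $c_1(\mathfrak s)\cdot\ell=d-6$ depends only on $\mathfrak s|_Z$. So Theorem \ref{thm:mms} gives integers $e_1,e_2$ such that
\[ \mu(F_{(m,n)})=|e_1m+e_2n|. \]
The surface $F_{(m,1)}$ is symplectic for every $m$. By Lemma \ref{lem:mu}, $|e_1m+e_2|=1$ for all $m$. Hence $e_1=0$ and $e_2=\pm1$, so
\[ \mu(F_{(m,n)})=n. \]
By Lemma \ref{lem:mu} again, the ribbon surfaces $F_{(1,n)}$ with $n=3,5,7,\dots$ are pairwise non-isotopic, and none of them is isotopic to a quasipositive surface.
\end{proof}

\end{document}
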